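\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Diff}{\mathrm{diff}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ind}{Ind}
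\DeclareMathOperator{\Spec}{Spec}

\title[The Schmidt--Kolchin problem for complete intersections]{The Schmidt--Kolchin problem for complete intersections. Applications to the cohomology of (twisted) Green--Griffiths bundles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Schmidt--Kolchin conjecture, proved by Etesse, amounts to saying that the jet differentials on $\P^N$ with values in $\O(d)$ form a space of dimension $(N+1)^d$. We find all the smooth nondegenerate complete intersections in $\P^N$ for which this count holds: they are the intersections of $c$ quadrics with $N\geq 2c+1$. We then extend the count to higher cohomology and, when $N$ is large enough, to jets of any given order. For $\P^N$ itself no restriction is needed, and we obtain the character of every cohomology group of every twisted Green--Griffiths bundle.
\end{abstract}
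\maketitle
\tableofcontents

\section*{Introduction.}

Let $N\geq1$, and let $V$ be the complex polynomial ring in $X_0,\dots,X_N$ and their formal derivatives. An element of $V$ is \textsl{differentially homogeneous of degree $d$} if, for every $Q\in\C[T]$, the substitution $X\mapsto QX$ multiplies it by $Q^d$. Schmidt \cite{Sch} showed that such elements form a space of dimension at least $(N+1)^d$. Equality, known as the Schmidt--Kolchin conjecture, was proved by Reinhart \cite{Rei} for $N=1$ and by Etesse \cite{E1} in general. Etesse also showed that these polynomials have order at most $d-1$, and identified them with twisted jet differentials on $\P^N$. Other proofs are given in \cite{CM} and \cite{E2}.

In geometric form, the problem makes sense for any smooth connected subvariety $Y\subset\P^N$ of positive dimension. Let $E_{k,n}Y$ be the Green--Griffiths bundle of jet differentials of order $k$ and weight $n$, and set
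\[
V_d^{\Diff}(Y)^{(k)}\coloneqq\bigoplus_{n\geq0}H^0(Y,E_{k,n}Y(d)),\qquad
V_d^{\Diff}(Y)\coloneqq\bigcup_{k}V_d^{\Diff}(Y)^{(k)}.
\]
Our first result decides for which complete intersections the Schmidt--Kolchin count is correct. The symbol $[z^d]$ denotes the coefficient of $z^d$.

\begin{main}\label{A}
Let $Y\subset\P^N$ be a smooth complete intersection of positive dimension and of codimension $c\geq0$, not contained in a hyperplane. Then $\dim V_d^{\Diff}(Y)\geq(N+1)^d$ for all $d\geq 0$, and the following are equivalent:
\begin{enumerate}
\item $\dim V_d^{\Diff}(Y)=(N+1)^d$ for all $d\geq0$;
\item $Y$ is an intersection of $c$ quadrics, and $N\geq2c+1$.
\end{enumerate}
In this case, $V_d^{\Diff}(Y)=V_d^{\Diff}(Y)^{(k)}$ for every order $k\geq d-1$, and for such $k$
\[
\sum_{n}q^n\,h^0(Y,E_{k,n}Y(d))=\prod_{j=1}^d(1-q^j)\cdot[z^d]\prod_{j\geq0}\frac{(1-q^jz^2)^c}{(1-q^jz)^{N+1}}.
\]
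\end{main}

The second result treats higher cohomology, as well as orders below $d-1$.

\begin{main}\label{B}
Let $Y\subset\P^N$ be a smooth complete intersection of $c\geq0$ quadrics, and let $k,d\geq0$. Suppose that $k\geq d-1$, or that $N\geq c(2k+3)-3$. Then, for $0\leq i<N-2c$,
\[
\sum_{n\geq0}h^i(Y,E_{k,n}Y(d))=\binom ki\prod_{j=0}^kh^0\Big(Y,\O_Y\Big(\Big\lfloor\frac{d+j}{k+1}\Big\rfloor\Big)\Big).
\]
For $k\geq d-1$, the right-hand side is $\binom ki(N+1)^d$.
\end{main}

The hypothesis always holds for $Y=\P^N$. To separate the weights $n$, we need some notation. Throughout the paper we put $K\coloneqq k+1$. Write $d=rK+s$ with $0\leq s<K$, and let $\mu\in\mathbb Z^K$ have $s$ entries $r+1$, followed by $K-s$ entries $r$. For $0\leq i\leq K$, set
\[
\Psi_i\coloneqq\prod_{\substack{1\leq\alpha<\beta\leq K\\ \alpha\leq i}}\frac{1-z_\beta/z_\alpha}{1-qz_\beta/z_\alpha}
\prod_{\substack{1\leq\alpha<\beta\leq K\\ \beta>i}}\frac{1-z_\beta/z_\alpha}{1-q^{-1}z_\beta/z_\alpha},
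\]
expanded in nonnegative powers of the $z_\beta/z_\alpha$, $\alpha<\beta$. With the usual Gaussian binomial coefficients, define
\[
\cL_i(\chi)\coloneqq q^{\,r\binom K2+\binom s2+\binom i2}\;\frac{\binom Ki_q}{\binom Ks_{1/q}}\;\sum_{\nu}[z^\nu](\Psi_i\,\chi),
\]
where $\nu$ runs over the distinct permutations of $\mu$. Only the part of degree $d$ of $\chi(z_1,\dots,z_K)$ and finitely many terms of $\Psi_i$ contribute. Finally, put
\[
\Theta\coloneqq\prod_{\alpha=1}^K\prod_{a=0}^N\frac1{1-u_az_\alpha}\cdot\left(\frac{\prod_{\alpha\leq\beta}(1-z_\alpha z_\beta)}{\prod_{\alpha<\beta}(1-qz_\alpha z_\beta)}\right)^{c},
\qquad
\mathsf h^i\coloneqq\sum_nq^n\big[H^i(Y,E_{k,n}Y(d))\big].
\]
If $c=0$, the bracket is the character of $\GL_{N+1}(\C)$, normalized so that $H^0(\O(1))$ has character $u_0+\dots+u_N$. If $c>0$, it is the dimension, and all $u_a$ are set to $1$.

\begin{main}\label{C}
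Let $Y\subset\P^N$ be a smooth complete intersection of $c\geq0$ quadrics, with $N\geq c(2k+3)-3$. Let $d\in\mathbb Z$ and $0\leq i<N-2c$. Then $\mathsf h^i=0$ if $d<0$ or $i>k$, and otherwise
\[
\mathsf h^i=\sum_{j=0}^i(-1)^{i-j}\cL_j(\Theta).
\]
For $Y=\P^N$, the only remaining series $\mathsf h^N$ is given by the identity of power series in $q$
\[
\sum_{i=0}^N(-1)^i\mathsf h^i=\sum_{a=0}^Nu_a^d\prod_{b\neq a}\prod_{j=0}^k\frac1{1-q^ju_b/u_a}.
\]
This determines the representation $H^i(\P^N,E_{k,n}\P^N(d))$ for all $i,k,n,d$.
\end{main}

For example, if $Y=\P^N$, $N\geq2$, $k=2$ and $d=3$, then in terms of Schur polynomials
\[
\mathsf h^0=s_3+(q+q^2)s_{21}+q^3s_{111},\qquad
\mathsf h^1=(q^4+q^5)(s_3+s_{111})+(q^3+q^4+q^5+q^6)s_{21}.
\]
For $c\geq1$, we do not treat the degrees $i\geq N-2c$, nor the case where both $k<d-1$ and $N<c(2k+3)-3$.

Some cases in cohomological degree $0$ were known. For $\P^N$ and any order, Etesse \cite{E2} relates global sections to De~Concini--Procesi ideals, whose graded characters are computed in \cite{GP}. For $c\leq1$, the variety is homogeneous, and $V_d^{\Diff}(Y)$ is dual to a local Weyl module. Its dimension is then known from \cite{CL,FoL,Nao}.

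The proof of Theorem \ref{A} regards the dual of the ring of arcs as a module over symmetric polynomials. This idea comes from the theory of Weyl modules \cite{FeL}, and is used for toric varieties in \cite{DFMM}. For small orders, we need the cohomology of the centralizer of a regular nilpotent matrix. Its part of degree $0$ was computed by Kostant \cite{Kos} and Hesselink \cite{Hes}. We reach the other degrees through a Gauss--Manin connection. Its description in Proposition \ref{GM} is, up to Fourier transform, due to Bezrukavnikov and Tolmachov \cite[\S5.6]{BT}; we include a short proof for $\mathfrak{gl}_K$. Closely related Cohen--Macaulay properties of Koszul homology were found by Etingof, Gorsky and Losev \cite{EGL}.

\subsection*{Organization of the paper.}
Section \ref{s1} expresses jet differentials in terms of jets of the affine cone, and recalls some Springer theory.

Section \ref{s2} proves Theorem \ref{A}, and Theorem \ref{B} for $k\geq d-1$. Springer theory is not used there.

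Section \ref{s3} solves an auxiliary problem about representations of $\GL_K(\C)$. One character computation is deferred to Appendix \ref{app}.

Section \ref{s4} reduces jets of arbitrary order to that problem, and completes the proofs of Theorems \ref{B} and \ref{C}.

\section{Preliminaries.}\label{s1}

\subsection{Jets of affine cones.}
Let $W\coloneqq\langle X_0,\dots,X_N\rangle$. Let $F$ have basis $f_0,\dots,f_k$, and define $e\in\operatorname{End}(F)$ by $ef_j=f_{j-1}$, $ef_0=0$. The differential polynomials of order at most $k$ form the ring $V^{(k)}=\Sym(W\otimes F)$, where $X_{a,j}\coloneqq X_a\otimes f_j$ stands for $X_a^{(j)}/j!$. This variable has \textsl{degree} $1$ and \textsl{weight} $j$. A subscript $d$ denotes the part of degree $d$.

Put $X_a(T)\coloneqq\sum_jX_{a,j}T^j$. The endomorphisms $e^l$, $l\geq1$, induce commuting derivations $D_l$, with $D_lX(T)=T^lX(T)$ modulo $T^K$. Let $\fu_m$ be the abelian Lie algebra with basis $D_1,\dots,D_m$. For a $\fu_m$-module $M$, the groups $H^\bullet(\fu_m,M)$ are computed by the complex
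\[
\Big(M\otimes\Lambda^\bullet\langle\xi_1,\dots,\xi_m\rangle,\ \sum_l\xi_lD_l\Big).
\]
We give $\xi_l$ weight $l$, so that the differential preserves weights.

Let $Y\subset\P^N$ be smooth, connected and of positive dimension, with ideal $I_Y$, affine cone $\hat Y$, and punctured cone $\hat Y^\circ$. The coordinate ring $R^{(k)}$ of the jet scheme $J_k\hat Y$ is the quotient of $V^{(k)}$ by the coefficients of $1,T,\dots,T^k$ in the $\Phi(X(T))$, $\Phi\in I_Y$. As a graded module over $\C[\hat Y]$, it defines a quasi-coherent sheaf $\mathcal R^{(k)}$ on $Y$, which is coherent in each weight. Put
\[
\tilde R^{(k)}\coloneqq\bigoplus_dH^0(Y,\mathcal R^{(k)}(d))=H^0(J_k\hat Y^\circ,\O).
\]
In weight $n$, these objects are independent of $k\geq n$. We drop the superscript to denote their limits as $k\to\infty$.

Say that a $\C[X_0,\dots,X_N]$-module has \textsl{depth at least $\rho$} if its local cohomology with respect to $(X_0,\dots,X_N)$ vanishes in degrees $<\rho$. We use the acyclicity lemma in the following form.

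\begin{lemma}\label{acyc}
Let $C^\bullet$ be a complex of such modules, bounded below, which becomes exact after inverting any $X_a$. If each $C^j$ has depth at least $\rho-j$, then $H^j(C^\bullet)=0$ for $j<\rho$.
\end{lemma}
\begin{proof}
The cohomology of $C^\bullet$ is supported at the origin, so it equals the local hypercohomology. The latter vanishes in degrees $<\rho$ by the assumption on depths.
\end{proof}

\begin{proposition}\label{link}
The space $V_d^{\Diff}(Y)^{(k)}$ is the common kernel of the $D_l$ in $\tilde R^{(k)}_d$. If $R^{(k)}$ has depth at least $i+2$, then $H^i(Y,E_{k,n}Y(d))$ is the part of weight $n$ of $H^i(\fu_k,R^{(k)}_d)$.
\end{proposition}
\begin{proof}
Over $Y_a\coloneqq Y\cap\{X_a\neq0\}$, the punctured cone is $Y_a\times\C^*$. Write $X_a(T)=X_a\exp(\sum_{l=1}^ky_lT^l)$ modulo $T^K$. Then
\[
R^{(k)}[X_a^{-1}]=\C[J_kY_a][X_a^{\pm1},y_1,\dots,y_k],\qquad D_l=\partial/\partial y_l.
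\]
By the polynomial Poincar\'e lemma, $\mathcal R^{(k)}(d)\otimes\Lambda^\bullet\langle\xi_1,\dots,\xi_k\rangle$ is a resolution of $\bigoplus_nE_{k,n}Y(d)$, compatible with weights. This gives the first statement. The assumption on depth says that $R^{(k)}=\tilde R^{(k)}$ and that $H^j(Y,\mathcal R^{(k)}(d))=0$ for $1\leq j\leq i$. The second statement follows from the hypercohomology spectral sequence.
\end{proof}

Suppose now that $Y$ is a complete intersection of quadrics $Q_1,\dots,Q_c$. Write $Q_b(X(T))=\sum_jQ_{b,j}T^j$, and put $\iota\coloneqq N+1-2c$. Note that $D_lQ_{b,j}=2Q_{b,j-l}$. The next dimension count is in the spirit of \cite{Mus}.

\begin{lemma}\label{depth}
If $\iota\geq0$, the $Q_{b,j}$ with $j\leq k$ form a regular sequence in $V^{(k)}$. The rings $R^{(k)}$ and $R$ have depth at least $\iota$.
\end{lemma}
\begin{proof}
Let $m\coloneqq\dim\hat Y=N+1-c$. We show by induction that $\dim J_k\hat Y=Km$. The open subset $J_k\hat Y^\circ$ is smooth of this dimension. Its complement is a point if $k=0$. If $k\geq1$, dividing $X(T)$ by $T$ identifies the complement with $J_{k-2}\hat Y\times\C^{N+1}$, where $J_{-1}\hat Y$ is a point. Its dimension is $(k-1)m+N+1=Km-\iota$.

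Hence $R^{(k)}$ is a complete intersection, so it is Cohen--Macaulay, and $(X_0,\dots,X_N)$ has height at least $\iota$ in it. The statement for $R$ follows weight by weight.
\end{proof}

\subsection{Springer theory for general linear groups.}\label{springer}
We refer to \cite{HTT} for $\mathcal D$-modules and to \cite[Chapter 8]{Ach} for Springer theory. Let $G\coloneqq\GL(F)$ and $\g\coloneqq\operatorname{End}(F)$. Over the regular semisimple locus of $\g$, ordering the eigenvalues defines a Galois covering whose group is the symmetric group $\Sigma_K$. A representation $\sigma$ of $\Sigma_K$ thus gives a flat bundle on this locus. Let $\cS_\sigma$ be its minimal extension to $\g$. This is a self-dual regular holonomic $\mathcal D$-module, which is simple if $\sigma$ is irreducible.

Let $P\subset G$ be a parabolic subgroup, and $\pi_P\colon G\times^P\fp\to\g$ the natural map. We use three standard facts.
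\begin{enumerate}
\item[(S1)] The map $\pi_P$ is small. Hence $\pi_{P+}\O=\cS_\sigma$ for a permutation representation $\sigma$, which is the regular one when $P$ is a Borel subgroup.
\item[(S2)] When $P$ is a Borel subgroup, the preimage $\tilde\cN$ of the nilpotent cone $\cN$ is smooth of codimension $K$, and $\tilde\cN\to\cN$ is semismall. Hence the direct image of $\O_{\tilde\cN}$ on $\g$ is concentrated in degree $0$.
\item[(S3)] Let $P$ have Levi factor $\GL_a\times\GL_b$. Pull $\cS_\sigma\boxtimes\cS_\tau$ back to $\fp$, extend it equivariantly to $G\times^P\fp$, and apply $\pi_{P+}$. The result is $\cS_{\Ind(\sigma\boxtimes\tau)}$, in degree $0$.
\end{enumerate}
For (S3), note that by transitivity of induction the result is a direct summand of a sum of modules as in (S1). It is therefore determined by its restriction to the regular semisimple locus.

All the $\mathcal D$-modules below are equivariant under $G\times\C^*$, where $\C^*$ scales $\g$. Since this group is connected, their morphisms are automatically equivariant. We grade sections by \textsl{weight}, the opposite of the degree of homogeneity on $\g$. A representation $M$ of $G$, always rational and finite-dimensional, is graded by the cocharacter which acts on $f_j$ with weight $j$. For an equivariant module $\mathcal M$, put
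\[
\mathcal M(M)\coloneqq(\Gamma(\g,\mathcal M)\otimes M)^G.
\]
This is a graded module over $B\coloneqq\C[\g]^G$. We write $\chi_M(z_1,\dots,z_K)$ for the character of $M$, and $\ch$ for the generating series in $q$ of the dimensions of the weight components.

\section{Differentially homogeneous polynomials on complete intersections.}\label{s2}

\subsection{A lower bound, and the case of equality.}
Duals are taken weight by weight, and keep their nonnegative weights. Let $B_\infty\coloneqq\C[p_1,p_2,\dots]$ act on duals, with $p_l$ the transpose of $D_l$. Then
\[
V_d^*=\big(W^{*\otimes d}\otimes\C[T_1,\dots,T_d]\big)^{\Sigma_d},
\]
and $p_l$ acts as multiplication by $T_1^l+\dots+T_d^l$. The action factors through
\[
B_d\coloneqq\C[T_1,\dots,T_d]^{\Sigma_d}=\C[p_1,\dots,p_d],
\]
and $V_d^*$ is free of rank $(N+1)^d$ over $B_d$. By Proposition \ref{link} and the graded Nakayama lemma,
\begin{equation}\label{gens}
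\dim V_d^{\Diff}(Y)=\text{minimal number of generators of the $B_\infty$-module }\tilde R_d^*.
\end{equation}
Let $M_d\subset V_d^*$ be the image of $\tilde R_d^*$. It is a graded $B_d$-submodule. In this subsection, $Y$ is not contained in a hyperplane, but it need not be a complete intersection.

\begin{lemma}\label{rank}
The module $M_d$ has rank $(N+1)^d$. Moreover, let $d\geq2$, and let $h\in V_d^*$ have weight $0$ and vanish on $(I_Y)_2\cdot S^{d-2}W$. Then the class of $h$ in $V_d^*/M_d$ is supported in codimension at least $2$ in $\Spec B_d$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a holomorphic map from a disc $\Delta$ centered at $0$ to $\hat Y^\circ$. The homogeneous terms of the Taylor series of $\gamma(T_1)\otimes\dots\otimes\gamma(T_d)$ are the evaluations at the jet of $\gamma$ on the weight components of $V_d$. They therefore lie in $M_d$.

Fix $\mathbf a=(a_1,\dots,a_d)\in\C^d$, a disc $\Delta$ containing the $a_j$, and an integer $L\geq1$. For each distinct value $a$ among the $a_j$, choose $v_a\in\hat Y^\circ$. If the $v_a$ are close enough to the center of a fixed coordinate ball, Hermite interpolation gives $\gamma\colon\Delta\to\hat Y^\circ$ with $\gamma(T)=v_a+O((T-a)^L)$ for all $a$. The Taylor series above converges locally uniformly on $\Delta^d$. The $(L-1)$-jets at $\mathbf a$ of elements of $M_d$ form a finite-dimensional, hence closed, subspace. So this subspace contains the jet of the constant tensor $v_{a_1}\otimes\dots\otimes v_{a_d}$. By Zariski density, the same holds for arbitrary $v_a\in\hat Y$.

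The completion of $V_d^*$ at the image of $\mathbf a$ in $\Spec B_d$ consists of the $W^{*\otimes d}$-valued formal series at $\mathbf a$ which are invariant under the stabilizer of $\mathbf a$. The completion of $M_d$ is the closure of $M_d$ in it. Since $L$ is arbitrary, this closure contains all the constant tensors above.

If the $a_j$ are distinct, these tensors span $W^{*\otimes d}$. Thus $M_d=V_d^*$ outside the discriminant. If $a_1=a_2$ is the only coincidence, they span $(I_Y)_2^\perp\otimes W^{*\otimes(d-2)}$, the orthogonal being taken in $S^2W^*$. This space contains $h$. The remaining points of $\Spec B_d$ form a subset of codimension at least $2$.
\end{proof}

\begin{proposition}\label{lower}
One has $\dim V_d^{\Diff}(Y)\geq(N+1)^d$. If equality holds for a given $d$, then:
\begin{enumerate}
\item the restriction $V_d\to\tilde R_d$ is surjective in weights $\leq d$;
\item if $d\geq2$, one has $(I_Y)_d=(I_Y)_2\cdot S^{d-2}W$.
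\end{enumerate}
\end{proposition}
\begin{proof}
The inequality follows from \eqref{gens} and Lemma \ref{rank}. In case of equality, choose $(N+1)^d$ homogeneous generators of $\tilde R_d^*$. Their images generate $M_d$, which has that rank, so they form a basis of $M_d$ over $B_d$. The map $B_\infty\to B_d$ is bijective in weights $\leq d$. Hence $\tilde R_d^*\to V_d^*$ is injective in these weights, which is (1).

As $M_d$ is free, $V_d^*/M_d$ has projective dimension at most $1$. It thus has no associated prime of height $\geq2$. So every $h$ as in Lemma \ref{rank} lies in $M_d$, and therefore vanishes on $(I_Y)_d$. This is (2).
\end{proof}

\subsection{Intersections of quadrics and jets of large order.}
Let $Y$ be a smooth complete intersection of $c$ quadrics, with $\iota=N+1-2c\geq2$. Let $\Omega^j_V$ and $\Omega^j_R$ be the modules of K\"ahler $j$-forms, where $\mathrm dX_{a,l}$ has degree $1$ and weight $l$. The $D_l$ act on them by Lie derivatives.

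\begin{lemma}\label{free}
For $0\leq j\leq\iota$, the module $\Omega^j_R$ has depth at least $\iota-j$, and $(\Omega^j_{R})_d^*$ is a free $B_d$-module of rank $\binom dj(N+1)^d$.
\end{lemma}
\begin{proof}
Let $\mathsf Q\subset V$ be the linear span of all the $Q_{b,l}$. Exterior multiplication by their differentials defines a complex
\[
0\to S^j\mathsf Q\otimes R\to\dots\to\mathsf Q\otimes(\Omega_V^{j-1}\otimes_VR)\to\Omega_V^j\otimes_VR\to\Omega_R^j\to0.
\]
It is exact at the last two terms. It is exact everywhere after inverting some $X_a$, since $\hat Y^\circ$ is smooth. The terms other than $\Omega^j_R$ are free over $R$, so they have depth at least $\iota$. Place $\Omega_V^j\otimes_VR$ in degree $0$, and apply Lemma \ref{acyc} with $\rho=0$. This shows that the complex is exact, and the bound on the depth follows.

Now replace $R$ by its Koszul resolution $\Lambda^\bullet\mathsf Q\otimes V$, take the part of degree $d$, and dualize. We get a finite exact sequence of $B_\infty$-modules
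\[
0\to(\Omega_R^j)_d^*\to C^0\to C^1\to\cdots,\qquad
C^p=\bigoplus_{l}\big(\Lambda^{p-l}\mathsf Q\otimes S^l\mathsf Q\otimes(\Omega_V^{j-l})_{d-2p}\big)^*.
\]
The module $C^p$ is a direct summand of a finite sum of copies of $\C[U_1,\dots,U_p,T_1,\dots,T_{d-2p}]$, on which $p_m$ acts by $2\sum U_a^m+\sum T_a^m$. This ring is the quotient of the free $B_d$-module $\C[T_1,\dots,T_d]$ obtained by identifying $p$ disjoint pairs of variables. Hence $C^p$ is a $B_d$-module of projective dimension at most $p$, and it is torsion for $p\geq1$.

By descending induction, the kernel of $C^p\to C^{p+1}$ has projective dimension at most $p$. For $p=0$, this says that $(\Omega_R^j)^*_d$ is free. Its rank is that of
\[
C^0=\big(\Lambda^j(W\otimes F)\otimes S^{d-j}(W\otimes F)\big)^*,
\]
namely $\binom dj(N+1)^d$.
\end{proof}

\begin{proposition}\label{large}
Theorem \ref{B} holds for $k\geq d-1$.
\end{proposition}
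\begin{proof}
Let $i<N-2c=\iota-1$. By Proposition \ref{link} and Lemma \ref{depth}, we must show that $H^i(\fu_k,R_d^{(k)})$ has dimension $\binom ki(N+1)^d$.

\emph{Lower bound.} For $\tau\in\C$, let $R(\tau)$ be the coordinate ring of the scheme of points of $\hat Y$ with values in $\C[T]/\prod_{a=1}^K(T-a\tau)$. It is the quotient of $V^{(k)}$ by $cK$ quadrics depending polynomially on $\tau$. One has $R(0)=R^{(k)}$, and $R(\tau)\simeq\C[\hat Y]^{\otimes K}$ for $\tau\neq0$. The quadrics thus always form a regular sequence, and the $R(\tau)_d$ form a vector bundle over the line.

Multiplication by $T^l$ induces commuting derivations $D_l(\tau)$. Consider the operators
\[
D_l(\tau)-\sum_{a=1}^d(a\tau)^l,\qquad1\leq l\leq k.
\]
For $\tau\neq0$, they preserve the multigrading of $\C[\hat Y]^{\otimes K}$, and they vanish on the summand $W^{\otimes d}\otimes1^{\otimes(K-d)}$. The $i$th cohomology of their Koszul complex then has dimension at least $\binom ki(N+1)^d$. By semicontinuity, the same holds at $\tau=0$.

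\emph{Upper bound.} Define an odd derivation $\partial$ of $\Omega_V^\bullet$ by
\[
\partial X(T)=T^K\mathrm dX(T),\qquad\partial\,\mathrm dX(T)=0.
\]
It has square zero and commutes with the $D_l$. It descends to $\Omega^\bullet_R$, because it sends $Q_b(X(T))$ to $T^K\mathrm dQ_b(X(T))$, and hence kills $\mathrm dQ_b(X(T))$. We obtain a complex
\[
0\to R^{(k)}\to R\xrightarrow{\partial}\Omega^1_R\xrightarrow{\partial}\Omega^2_R\to\cdots.
\]
If $w$ is a local coordinate on $\hat Y^\circ$, with jet coordinates $w_j$, the chain rule gives $\partial w_j=\mathrm dw_{j-K}$ for $j\geq K$, and $\partial w_j=0$ otherwise. So the complex is exact over $\hat Y^\circ$, by the Poincar\'e lemma. Place $R^{(k)}$ in degree $-1$. By Lemmas \ref{acyc}, \ref{depth} and \ref{free}, the complex is exact in degrees $<\iota-1$. Therefore, for any $m$,
\[
\dim H^i(\fu_m,R_d^{(k)})\leq\sum_{j=0}^i\dim H^{i-j}\big(\fu_m,(\Omega^j_R)_d\big).
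\]

Take $m=\max(k,d)$. The $l$th Koszul homology of $p_1,\dots,p_m$ on $B_d$ has dimension $\binom{m-d}l$. By Lemma \ref{free}, the right-hand side equals
\[
\sum_j\binom dj\binom{m-d}{i-j}(N+1)^d=\binom mi(N+1)^d.
\]
This concludes if $k\geq d$. If $k=d-1$, then $D_d$ acts by zero on $R^{(k)}$, so the left-hand side is the sum of the dimensions of $H^i(\fu_k,R_d^{(k)})$ and $H^{i-1}(\fu_k,R_d^{(k)})$. As $\binom di=\binom ki+\binom k{i-1}$, both lower bounds are equalities.
\end{proof}

\subsection{Proof of Theorem \ref{A}.}
The inequality is part of Proposition \ref{lower}.

Assume (2). Proposition \ref{large}, with $i=0$, gives (1) and the statement on orders. By Lemmas \ref{depth} and \ref{free}, $\tilde R_d^*=R_d^*$ is free over $B_d$. The generating series of its generators is therefore $\prod_{j\leq d}(1-q^j)\cdot\ch R_d$. As the $Q_{b,j}$ form a regular sequence, this is the stated formula.

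Assume (1). By Proposition \ref{lower}(2), the ideal $I_Y$ is generated by quadrics. Suppose that $N\leq2c$, so that $n\coloneqq\dim Y=N-c$ satisfies $1\leq n\leq c$. Put $d\coloneqq N-1$, and note that $d\geq n$.

Consider the Koszul complex of the $Q_{b,j}$, $j\geq1$, over the ring $\C[\hat Y][X_{a,j}:j\geq1]$. It resolves $R$ over the smooth locus $\hat Y^\circ$. Its part of weight $n$ gives an exact sequence on $Y$
\[
0\to\cK_n\to\dots\to\cK_0\to\mathcal R(d)_{\text{weight }n}\to0,
\]
where each $\cK_p$ is a sum of line bundles $\O_Y(l)$. The term $\cK_n$ involves only the $Q_{b,1}$, so
\[
\cK_n=\Lambda^n\C^c\otimes\O_Y(d-2n)=\Lambda^n\C^c\otimes\omega_Y.
\]
Likewise, $\cK_{n-1}$ is a sum of copies of $\omega_Y(1)$ and $\omega_Y(2)$. Thus $H^n(\cK_n)\neq0$ and $H^n(\cK_{n-1})=0$.

The $\O_Y(l)$ have no cohomology in degrees strictly between $0$ and $n$. So $H^n(\cK_n)$ survives in the hypercohomology spectral sequence, and $H^0(\cK_0)$ does not surject onto the part of weight $n$ of $\tilde R_d$. In that weight, the restriction map from $V_d$ factors through $H^0(\cK_0)$. This contradicts Proposition \ref{lower}(1). \qed

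\section{An auxiliary problem in representation theory.}\label{s3}

In this section $\fu\coloneqq\fu_k$ is identified with $\langle e,\dots,e^k\rangle\subset\g$. We write $M_\mu$ for the $\mu$-eigenspace of the diagonal torus in $M$. Our aim is the following statement, in the notation of the Introduction.

\medskip
\noindent\textbf{Proposition $(\ast)$.} \emph{Let $M$ be a representation of $G$ on which the center acts by the $d$th power. Then, for $0\leq i\leq k$,}
\[
\dim H^i(\fu,M)=\binom ki\dim M_\mu,\qquad
\ch H^i(\fu,M)+\ch H^{i-1}(\fu,M)=\cL_i(\chi_M).
\]

\subsection{A Gauss--Manin connection.}
Write $B=\C[b_1,\dots,b_K]$, where $f\coloneqq T^K+b_1T^{k}+\dots+b_K$ is the characteristic polynomial. Identify $B\otimes F$ with $B[T]/f$ by sending $f_j$ to $T^{k-j}$. Multiplication by $T$ becomes a matrix $x(b)$, with $x(0)=e$. Suppose that the center acts trivially on $M$, and consider the complex of free graded $B$-modules
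\[
C^\bullet(M)\coloneqq\Big(B\otimes M\otimes\Lambda^\bullet\langle\xi_1,\dots,\xi_k\rangle,\ \sum_l\xi_l\,x(b)^l\Big).
\]
Here the matrix $x(b)^l$ acts on $M$ as an element of $\g$. The fiber at $b=0$ computes $H^\bullet(\fu,M)$.

Let $Z\subset\g\times\P(F)$ be the set of pairs $(x,\ell)$ such that the line $\ell$ generates $F$ under $x$. The map $(g,b)\mapsto(gx(b)g^{-1},\C\,gf_k)$ is an isomorphism from $\mathrm{PGL}(F)\times\Spec B$ onto $Z$. In particular, $Z$ is affine. The projection $\varpi\colon Z\to\g$ is smooth of relative dimension $k$. Let $\cH^i$ be its $i$th relative de~Rham cohomology, with the Gauss--Manin connection. Thus $\cH^i$ is the cohomology of $\varpi_+\O_Z$ in degree $i-k$.

\begin{lemma}\label{ident}
One has $\cH^i(M)\simeq H^i(C^\bullet(M))$ as graded $B$-modules.
\end{lemma}
\begin{proof}
The flows $(g,b)\mapsto(g\exp(\tau x(b)^l),b)$, $1\leq l\leq k$, define commuting $G$-invariant vector fields. They form a frame of the relative tangent bundle of $\varpi$. Let $(\xi_l)$ be the dual frame. An equivariant map $Z\to M$ is determined by its restriction to $g=1$, on which the $l$th field acts by $x(b)^l$. Hence $(\Omega^\bullet_{Z/\g}\otimes M)^G=C^\bullet(M)$, and taking $G$-invariants is exact.

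Scaling $x$ by $\tau$, with $\ell$ fixed, multiplies $b_j$ by $\tau^j$ and replaces $g$ by $g\operatorname{diag}(1,\tau^{-1},\dots,\tau^{-k})$. Also, $\xi_l$ is homogeneous of degree $-l$. So the gradings agree.
\end{proof}

Let $\mathrm{st}$ be the standard representation of $\Sigma_K$, of dimension $k$. Its exterior powers are irreducible.

\begin{proposition}\label{GM}
For $0\leq i\leq k$, one has $\cH^i\simeq\cS_{\Lambda^i\mathrm{st}}$.
\end{proposition}
\begin{proof}
Let $\mathcal T$ be the category of constructible complexes on $\g$ whose perverse cohomology sheaves have only composition factors corresponding to the $\cS_\sigma$. It is triangulated and stable under Verdier duality.

Let $(a;\mathbf m)=(a;m_1,\dots,m_p)$ be a composition of $K$, with $a\geq1$. Let $Z_{a;\mathbf m}$ parametrize a matrix $x$, an $x$-stable flag $H_0\subset\dots\subset H_p=F$ of type $(a;\mathbf m)$, and a line $\ell$ generating $H_0$ under $x$. We claim that the direct image with compact supports of $\C_{Z_{a;\mathbf m}}$ on $\g$ lies in $\mathcal T$.

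If $\ell$ is allowed to be any line in $H_0$, we get the projective bundle $\P(H_0)$ over some $G\times^P\fp$. By (S1), the direct image of its constant sheaf lies in $\mathcal T$. Stratify this bundle by $a'\coloneqq\dim\C[x]\ell$. The open stratum is $Z_{a;\mathbf m}$, and the other strata are the $Z_{a';(a-a',\mathbf m)}$ with $1\leq a'<a$. The claim follows by induction on $a$.

For $a=K$, we get $R\varpi_!\C\in\mathcal T$, hence $R\varpi_*\C\in\mathcal T$. By the Riemann--Hilbert correspondence, every composition factor of $\cH^i$ is some $\cS_\sigma$. Over the regular semisimple locus, the fibers of $\varpi$ are torsors under $(\C^*)^K/\C^*$, and the monodromy permutes the factors. So $\cH^i$ restricts there to the flat bundle attached to the irreducible representation $\Lambda^i\mathrm{st}$. It therefore has exactly one composition factor, namely $\cS_{\Lambda^i\mathrm{st}}$.
\end{proof}

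\subsection{Freeness of the cohomology modules.}
Let $B_+\subset B$ be the ideal of the origin.

\begin{proposition}\label{flat}
If the center acts trivially on $M$, then $\cH^i(M)$ is a free $B$-module of rank $\binom ki\dim M_0$, and $\cH^i(M)/B_+\cH^i(M)=H^i(\fu,M)$.
\end{proposition}
\begin{proof}
Let $\pi\coloneqq\pi_P$ for a Borel subgroup $P$. By base change, $R\Gamma_\cN\,\pi_+\O=\pi_+R\Gamma_{\tilde\cN}\O$. By (S2), this complex is concentrated in degree $K$. By (S1) and Proposition \ref{GM}, $\cH^i$ is a direct summand of $\pi_+\O$, so the same holds for $R\Gamma_\cN\cH^i$.

Local cohomology along $\cN$ is computed by the \v Cech complex of the invariant functions $b_1,\dots,b_K$. Hence
\[
H^j_{B_+}(\cH^i(M))=\big(H^j_\cN(\cH^i)\otimes M\big)^G=0\qquad\text{for }j<K.
\]
The graded $B$-module $\cH^i(M)$ is finitely generated by Lemma \ref{ident}, so it is free.

All the cohomology modules of $C^\bullet(M)$ being free, they commute with specialization at any point $b$. For $b=0$, this is the last statement. If $x(b)$ is regular semisimple, then $1,x(b),\dots,x(b)^k$ span a Cartan subalgebra. Its nonzero eigenspaces give acyclic complexes, and its zero eigenspace gives a complex with zero differential. This computes the rank.
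\end{proof}

Proposition \ref{flat} gives the first formula of $(\ast)$ for $d=0$. The second formula for $d=0$ is derived from it in Appendix \ref{app}.

\subsection{Arbitrary central characters.}
We now prove $(\ast)$ in general. Put $m\coloneqq K-s$ and
\[
M'\coloneqq M\otimes\Lambda^mF\otimes(\det F)^{-r-1}.
\]
The center acts trivially on $M'$, and $\chi_{M'}=\chi_M\sum_\nu z^{-\nu}$, where $\nu$ runs over the permutations of $\mu$.

Let $B'$ be the universal $B$-algebra over which $f$ factors as $f'f''$, with $f'$ monic of degree $m$ and $f''$ monic. It is the polynomial ring on the coefficients of $f'$ and $f''$. It is free over $B$, and $\ch(B'/B_+B')=\binom Ks_{1/q}$. Equivalently, $B'=B[T_1,\dots,T_m]^{\Sigma_m}/I$, where $I$ is generated by the coefficients of the remainder of $f$ modulo $\prod_a(T-T_a)$.

The module $B\otimes\Lambda^mF$ is the antisymmetric part of $B[T_1,\dots,T_m]/(f(T_1),\dots,f(T_m))$. Over the symmetric polynomials, it is generated by the Vandermonde determinant, which is killed by $I$ by Cramer's rule. This gives a surjection $B'\to B\otimes\Lambda^mF$ of free $B$-modules of the same rank, hence an isomorphism. Under it, $x(b)^l$ acts as multiplication by $\sum_aT_a^l\in B'_+$.

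Thus $C^\bullet(M')$ is a complex of free $B'$-modules. Modulo $B'_+$, it is the complex computing $H^\bullet(\fu,M)$, with weights shifted by the weight of the generator $(f_k\wedge\dots\wedge f_s)\otimes(\det F)^{-r-1}$. This weight is $-r\binom K2-\binom s2$.

By Proposition \ref{flat}, the cohomology modules of $C^\bullet(M')$ are free over $B$. They are therefore maximal Cohen--Macaulay over the polynomial ring $B'$, hence free over $B'$. Comparing their reductions modulo $B_+$ and modulo $B'_+$, we find
\[
\ch H^i(\fu,M')=q^{-r\binom K2-\binom s2}\binom Ks_{1/q}\ch H^i(\fu,M).
\]
Since $\dim M'_0=\binom Ks\dim M_\mu$, both formulas for $M$ follow from those for $M'$. \qed

\section{Twisted jet differentials of arbitrary order.}\label{s4}

Let $Y$ be a smooth complete intersection of quadrics $Q_1,\dots,Q_c$, with $N\geq c(2k+3)-3$. The ideal of $J_k\hat Y$ need not be stable under $G=\GL(F)$. We show that the action of $\fu_k$ on $R^{(k)}$ extends to $G$ nonetheless.

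\subsection{Polarizing the equations.}
View $V^{(k)}$ as the ring of functions of $K$ vectors $v_0,\dots,v_k\in W^*$, and the $Q_b$ as symmetric bilinear forms. The functions $Q_b(v_\alpha,v_\beta)$, $\alpha\leq\beta$, span a $G$-submodule $E\simeq\C^c\otimes S^2F$. One has $Q_{b,j}=\sum_{\alpha+\beta=j}Q_b(v_\alpha,v_\beta)$.

\begin{lemma}\label{polar}
The $Q_b(v_\alpha,v_\beta)$, $\alpha\leq\beta$, form a regular sequence.
\end{lemma}
\begin{proof}
Assume $c\geq1$. A nonzero linear combination of the $Q_b$ has a kernel of dimension at most $c-1$. Otherwise, its projectivized kernel would meet the other $c-1$ quadrics at a singular point of $Y$.

Let $Z_m$ be the zero scheme of the equations for $m$ vectors. We show by induction on $m\leq K$ that $\dim Z_m\leq m(N+1)-c\binom{m+1}2$. Where the $cm$ linear forms $Q_b(v_\alpha,\cdot)$ are independent, the differentials of the equations are independent, and the bound holds.

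At any other point there is a linear relation between these forms, given by a point of $\P^{cm-1}$, and it involves some vector $v_\alpha$. Once the relation and the other vectors are fixed, $v_\alpha$ lies in an affine space of dimension at most $c-1$. These points thus form a set of dimension at most
\[
\dim Z_{m-1}+(cm-1)+(c-1)\leq\dim Z_{m-1}+N+1-cm,
\]
by the assumption on $N$. This completes the induction.
\end{proof}

\begin{proposition}\label{hidden}
Let $H\coloneqq V^{(k)}/(E)$. There is an isomorphism of $\fu_k$-modules, preserving degrees and weights,
\[
R^{(k)}\simeq\bigoplus_{m\geq0}H\otimes S^m(\C^c\otimes\Lambda^2F),
\]
where the weights of the $m$th summand are raised by $m$.
\end{proposition}
\begin{proof}
Lift $H$ to a graded $G$-submodule of $V^{(k)}$. By Lemma \ref{polar}, multiplication gives an isomorphism $H\otimes\Sym E\simeq V^{(k)}$. Hence $R^{(k)}\simeq H\otimes\Sym(E/E')$ as $\fu_k$-modules, where $E'$ is the span of the $Q_{b,j}$.

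The endomorphism $e\otimes1-1\otimes e$ of $F\otimes F$ commutes with $\fu_k$, lowers weights by $1$, and maps $S^2F$ to $\Lambda^2F$. Its kernel is dual to $\C[T_1,T_2]/(T_1^K,T_2^K,T_1-T_2)$. So the kernel has as a basis the $K$ symmetric tensors $\sum_{\alpha+\beta=j}f_\alpha\otimes f_\beta$, $0\leq j\leq k$. Since $\dim S^2F-K=\dim\Lambda^2F$, this map induces an isomorphism $E/E'\simeq\C^c\otimes\Lambda^2F$.
\end{proof}

\subsection{Proof of Theorems \ref{B} and \ref{C}.}
Let $i<N-2c$. By Proposition \ref{link} and Lemma \ref{depth},
\[
\bigoplus_nH^i(Y,E_{k,n}Y(d))=H^i(\fu_k,R_d^{(k)}).
\]
This vanishes if $d<0$ or $i>k$. Otherwise, apply $(\ast)$ to the part of degree $d$ of each summand in Proposition \ref{hidden}. By Lemma \ref{polar}, the sum of the characters of these summands, multiplied by $q^m$, is $\Theta$. If $c=0$, apply $(\ast)$ to each eigenspace of the diagonal torus of $\GL(W)$, in order to keep track of the $u_a$. We get $\mathsf h^i+\mathsf h^{i-1}=\cL_i(\Theta)$, which is equivalent to the first formula of Theorem \ref{C}.

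For $q=u_0=\dots=u_N=1$, the series $\Theta$ becomes
\[
\prod_{\alpha=1}^K\frac{(1-z_\alpha^2)^c}{(1-z_\alpha)^{N+1}}.
\]
Its coefficient of $z^\mu$ is $\prod_\alpha h^0(Y,\O_Y(\mu_\alpha))$, and the $\mu_\alpha$ are the numbers $\lfloor(d+j)/K\rfloor$, $0\leq j\leq k$. The first formula of $(\ast)$, together with Proposition \ref{large}, now gives Theorem \ref{B}.

Finally, let $Y=\P^N$. At the $a$th fixed point of the torus, the cotangent space has characters $u_b/u_a$, $b\neq a$. The fiber of $\bigoplus_nE_{k,n}\P^N(d)$ has graded character $u_a^d\prod_{b\neq a}\prod_{j=1}^k(1-q^ju_b/u_a)^{-1}$. The last formula of Theorem \ref{C} is the holomorphic Lefschetz formula, applied in each weight. \qed

\appendix
\section{A character computation.}\label{app}

Let $M$ be a representation of $G$ with trivial action of the center, and let $\CT$ denote the constant term in $z_1,\dots,z_K$. We prove the second formula of $(\ast)$ for $d=0$, that is,
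\begin{equation}\label{char}
\ch H^a(\fu,M)+\ch H^{a-1}(\fu,M)=q^{\binom a2}\binom Ka_q\CT(\chi_M\Psi_a),\qquad0\leq a\leq K.
\end{equation}
Put $t\coloneqq q^{-1}$ and $(t)_m\coloneqq\prod_{j=1}^m(1-t^j)$. By Propositions \ref{GM} and \ref{flat},
\begin{equation}\label{red}
\ch H^i(\fu,M)=(t)_K\ch\cS_{\Lambda^i\mathrm{st}}(M).
\end{equation}

\emph{The case $a=0$} is Hesselink's formula \cite{Hes}. By Weyl's integration formula,
\[
\ch\O_\g(M)=\frac1{K!\,(1-t)^K}\CT\Big(\chi_M\prod_{\alpha\neq\beta}\frac{1-z_\alpha/z_\beta}{1-tz_\alpha/z_\beta}\Big).
\]
The sum of $\prod_{\alpha<\beta}\frac{1-tz_\alpha/z_\beta}{1-z_\alpha/z_\beta}$ over all permutations of the variables is $(t)_K/(1-t)^K$, by \cite[III.1]{Mac}. Inserting this identity gives
\begin{equation}\label{triv}
\ch\O_\g(M)=\CT(\chi_M\Psi_0)/(t)_K.
\end{equation}

\emph{The case $a=K$.} One has $H^k(\fu,M)=(M/\fu M)\,\xi_1\cdots\xi_k$, and $M/\fu M$ is dual to $H^0(\fu,M^*)$, with opposite weights. The substitution $z_\alpha\mapsto z_{K+1-\alpha}^{-1}$ fixes $\Psi_0$ and exchanges $\chi_M$ with $\chi_{M^*}$. Replacing $q$ by $q^{-1}$ changes $\Psi_0$ into $\Psi_K$. Hence
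\begin{equation}\label{sgn}
\ch\cS_{\mathrm{sgn}}(M)=q^{\binom K2}\CT(\chi_M\Psi_K)/(t)_K.
\end{equation}
Formulas \eqref{triv} and \eqref{sgn} hold for every representation of $G$, since both sides vanish for a nontrivial central character.

\emph{The case $0<a<K$.} Put $b\coloneqq K-a$. Let $P$ be the stabilizer of the span of the first $a$ basis vectors. Let $L=\GL_a\times\GL_b$ be its Levi factor, $\fn$ the nilradical of $\fp$, and $\fn^-$ the opposite nilradical. Put $\mathcal A\coloneqq\cS_{\mathrm{sgn}}\boxtimes\O$. Since $\Ind(\mathrm{sgn}\boxtimes1)=\Lambda^a\mathrm{st}\oplus\Lambda^{a-1}\mathrm{st}$, fact (S3) shows that $\mathcal A$ induces $\mathcal I\coloneqq\cS_{\Lambda^a\mathrm{st}}\oplus\cS_{\Lambda^{a-1}\mathrm{st}}$.

Factor $\pi_P$ through the closed embedding in $G/P\times\g$. Then the relative de~Rham complex $\Omega^\bullet_{G/P}\otimes\mathcal E$ has hypercohomology $\Gamma(\g,\mathcal I)$ in degree $ab$, and zero in other degrees. Here $\mathcal E$ is the homogeneous quasi-coherent sheaf on $G/P$ whose fiber $E_0$ is the space of sections of the direct image, from $\fp$ to $\g$, of the pull-back of $\mathcal A$. As a graded $L$-module,
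\[
E_0=\Gamma(\mathcal A)\otimes\C[\fn]\otimes H^{ab}_{\{0\}}(\O_{\fn^-}).
\]
By Frobenius reciprocity,
\[
\big(H^j(G/P,\Omega^p\otimes\mathcal E)\otimes M\big)^G=H^j\big(\fn,\Lambda^p(\g/\fp)^*\otimes E_0\otimes M\big)^L.
\]
Therefore $\ch\mathcal I(M)$ is $(-1)^{ab}$ times the graded Euler characteristic of
\[
\big(\Lambda^\bullet\fn^*\otimes\Lambda^\bullet(\g/\fp)^*\otimes E_0\otimes M\big)^L.
\]

This space is finite-dimensional in each weight. Indeed, the center of $L$ acts trivially on $\Gamma(\mathcal A)$, so only a finite-dimensional part of the last two factors of $E_0$ contributes. Moreover, $\mathcal A(M'')$ is finitely generated over the invariant polynomials for every representation $M''$ of $L$, by Lemma \ref{ident} and Proposition \ref{GM}.

Each pair $\alpha\leq a<\beta$ contributes a factor to the character. With $y\coloneqq z_\beta/z_\alpha$, the sign and the spaces $\Lambda^\bullet\fn^*$, $\Lambda^\bullet(\g/\fp)^*$, $\C[\fn]$, $H^{ab}_{\{0\}}(\O_{\fn^-})$ give, in this order,
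\[
(-1)\,(1-y)\,(1-y^{-1})\,\frac1{1-ty}\,\frac{qy}{1-qy}=\frac{q\,(1-y)^2}{(1-qy)(1-ty)}.
\]
Now take $L$-invariants, using \eqref{sgn} for $\GL_a$ and \eqref{triv} for $\GL_b$. We obtain
\[
\ch\mathcal I(M)=\frac{q^{\binom a2+ab}}{(t)_a(t)_b}\,\CT(\chi_M\Psi_a).
\]
Since $q^{ab}(t)_K/\big((t)_a(t)_b\big)=\binom Ka_q$, formula \eqref{char} follows from \eqref{red}. \qed

\begin{thebibliography}{DFMM}

\bibitem[Ach]{Ach} P.~N. Achar, \emph{Perverse sheaves and applications to representation theory}, Math. Surveys Monogr. 258, Amer. Math. Soc., 2021.

\bibitem[BT]{BT} R.~Bezrukavnikov and K.~Tolmachov, \emph{Monodromic model for Khovanov--Rozansky homology}, arXiv:2008.11379.

\bibitem[CL]{CL} V.~Chari and S.~Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. 207 (2006).

\bibitem[CM]{CM} V.~Chen and J.~Merker, \emph{Global sections of the positively twisted Green--Griffiths bundles}, arXiv:2410.12752.

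\bibitem[DFMM]{DFMM} I.~Dumanski, E.~Feigin, I.~Makedonskyi and I.~Makhlin, \emph{On reduced arc spaces of toric varieties}, arXiv preprint, 2022.

\bibitem[E1]{E1} A.~Etesse, \emph{On the Schmidt--Kolchin conjecture on differentially homogeneous polynomials. Applications to (twisted) jet differentials on projective spaces}, arXiv:2302.02634.

\bibitem[E2]{E2} A.~Etesse, \emph{On the algebraic structure of differentially homogeneous polynomials}, arXiv:2410.17946.

\bibitem[EGL]{EGL} P.~Etingof, E.~Gorsky and I.~Losev, \emph{Representations of rational Cherednik algebras with minimal support and torus knots}, arXiv:1304.3412.

\bibitem[FeL]{FeL} B.~Feigin and S.~Loktev, \emph{Multi-dimensional Weyl modules and symmetric functions}, Comm. Math. Phys. 251 (2004).

\bibitem[FoL]{FoL} G.~Fourier and P.~Littelmann, \emph{Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. 211 (2007).

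\bibitem[GP]{GP} A.~M. Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. 94 (1992).

\bibitem[Hes]{Hes} W.~H. Hesselink, \emph{Characters of the nullcone}, Math. Ann. 252 (1980).

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.

\bibitem[Kos]{Kos} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem[Mac]{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[Mus]{Mus} M.~Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001).

\bibitem[Nao]{Nao} K.~Naoi, \emph{Weyl modules, Demazure modules and finite-dimensional representations of non-simply laced type}, Adv. Math. 229 (2012).

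\bibitem[Rei]{Rei} G.~M. Reinhart, \emph{The Schmidt--Kolchin conjecture}, J. Symbolic Comput. 28 (1999).

\bibitem[Sch]{Sch} W.~M. Schmidt, \emph{Contributions to diophantine approximation in fields of series}, Monatsh. Math. 87 (1979).

\end{thebibliography}

\end{document}
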